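# A van Kampen proof that modified skein categories compute factorization homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Haïoun proved that the skein category of a tensor ideal in a ribbon category computes factorization homology. We give a shorter proof in the same generality. We first discard the admissibility condition. The resulting larger category is functorial in the ordinary sense and obeys a strict van Kampen theorem. The modified theory is then recovered by a condition on functors that can be checked on disks. The proof uses no excision, no fragmentation of isotopies and no recognition theorem for factorization homology.

## 1. Introduction

Let $\mathcal I$ be a tensor ideal in a small ribbon category $\mathcal A$, linear over a field $\Bbbk$. Brown and Haïoun attach to each compact oriented surface $\Sigma$ a modified skein category $\operatorname{SkCat}_{\mathcal I}(\Sigma)$. Their main theorem [BH, Theorem 3.10] is an equivalence of symmetric monoidal 2-functors

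$$\int_{-}\mathcal I\;\simeq\;\operatorname{SkCat}_{\mathcal I}(-)\colon\ \mathrm{Surf}\longrightarrow\mathrm{Bimod}.$$

**Previous results.** The case $\mathcal I=\mathcal A$ is due to Cooke [C]. Kirillov and Tham [KT] treated premodular categories independently, and Karlsson, Keller, Müller and Pulmann [KKMP] gave an enriched version. These proofs establish excision and then apply the characterization of factorization homology by Ayala and Francis [AF]. Runkel, Schweigert and Tham [RST] proved excision for admissible skein modules and categories.

For a general ideal, the only written proof of the theorem known to us is the direct one in [BH]. It builds a functor from a cocone by cutting ribbon graphs into horizontal slabs. In doing so it keeps every level of every graph non-empty, fragments isotopies by the Edwards–Kirby theorem [EK], and carries the coherence isomorphisms of the cocone through each comparison.

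**What is new.** Our contribution is the proof. It rests on three observations.

1. Admissibility can be left out of the gluing argument. We glue in the category $B(\Sigma)$ of all labelings, where empty levels are allowed and no profunctors occur. Functors on $\operatorname{SkCat}_{\mathcal I}(\Sigma)$ are the functors on $B(\Sigma)$ that satisfy a local condition (Lemma 6).
2. Coherence can be left out too. A cocone can be made strict on inclusions of disks, and compatibility with isotopies is then automatic (Proposition 4).
3. For a strict cocone, isotopy invariance is a telescoping product (Proposition 2).

We take only definitions from [BH]. In particular, we also prove that $\operatorname{SkCat}_{\mathcal I}$ is a 2-functor. The outside tools are elementary differential topology and the basic properties of coends and Kan extensions.

**Borrowed ideas.** Cutting into slabs over disks comes from [BH]. The pattern of Section 3 is that of the groupoid van Kampen theorem [Br] and of the deformation argument of Joyal and Street [JS]. Lemma 5 is a form of the strand-pulling trick of admissible skein theory [CGP, BH]. Section 4 is an elementary counterpart of the cofinality result [L, Proposition 5.5.2.13], which we do not use. The word "firm" comes from Quillen's theory of modules over non-unital rings.

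## 2. Definitions and statement

Manifolds, maps and isotopies are smooth. The (2,1)-category $\mathrm{Surf}$ consists of compact oriented surfaces, orientation-preserving embeddings, and isotopies up to higher isotopy. Surfaces may be empty, be disconnected, or have boundary. The full subcategory $\mathrm{Disk}$ consists of the finite, possibly empty, disjoint unions of standard closed disks.

The objects of $\mathrm{Bimod}$ are small linear categories. A morphism $\mathcal C\to\mathcal D$ is a linear functor $\mathcal C\to\widehat{\mathcal D}=\operatorname{Fun}(\mathcal D^{op},\mathrm{Vect})$, and composition is by coends. Throughout, $\operatorname{Fun}$ denotes linear functors. The assignment $\mathcal C\mapsto\widehat{\mathcal C}$ embeds $\mathrm{Bimod}$ fully in the (2,1)-category $\mathrm{Pr}$ of presentable linear categories.

### Graphs

A *labeling* of $\Sigma$ is a finite set of interior points, each with a sign, a framing and a colour in $\mathcal I$. It is *admissible* if it meets every component of $\Sigma$. (In [BH] each point is recorded by a parametrized disk around it. Forgetting these disks gives an equivalent category, compatibly with embeddings and isotopies.)

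A *graph* $T\colon X\to Y$ is an $\mathcal I$-coloured ribbon graph in $\mathring\Sigma\times[0,1]$ that meets the bottom and top transversally in the labelings $X$ and $Y$. As in [BH], it is a finite framed one-dimensional graph, whose inner vertices are points coloured by morphisms of $\mathcal A$. An *isotopy* of graphs is a smooth family with fixed ends.

A *skein relation* is a sum $\sum_k\lambda_kT_k$ such that:

- the $T_k$ agree outside an embedded cube $C$;
- they meet $\partial C$ transversally, in a non-empty subset of its top and bottom faces;
- their Reshetikhin–Turaev evaluations [T] satisfy $\sum_k\lambda_k\operatorname{RT}(T_k\cap C)=0$.

Shrinking $C$ slightly, we always take it in the interior of $\Sigma\times[0,1]$.

Let $B(\Sigma)$ be the category whose objects are **all** labelings. The space $B_\Sigma(X,Y)$ is spanned by isotopy classes of graphs $X\to Y$, modulo skein relations. Composition is stacking.

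Let $T_s\colon X_s\to Y_s$, $s\in[0,1]$, be a smooth family of graphs with moving ends. Let $a$ and $b$ be the framed braids traced out by $X_s$ and $Y_s$. Then

$$b\circ T_0=T_1\circ a, \tag{1}$$

because $s\mapsto b|_{[s,1]}\circ T_s\circ a|_{[0,s]}$ is an isotopy.

An embedding $j\colon U\to V$ induces a functor $B(U)\to B(V)$, also written $j$. An isotopy of embeddings induces an isomorphism of functors, whose components are the traced braids. It is natural by (1), and homotopic isotopies trace isotopic braids. Thus $B$ is a strict 2-functor from $\mathrm{Surf}$ to linear categories. We have $B(\emptyset)=\Bbbk$ and $B(U\sqcup V)=B(U)\otimes B(V)$, since each cube lies over a single component.

### The modified skein category

Let $S(\Sigma)\subset B(\Sigma)$ be the full subcategory of admissible labelings. If $Z$ is admissible, every graph $Z\to X$ meets every component. So $B_\Sigma(Z,X)$ is, by definition, the admissible skein module $\operatorname{Sk}_{\mathcal I}(\Sigma;Z,X)$ of [BH]. In particular,

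$$S(\Sigma)=\operatorname{SkCat}_{\mathcal I}(\Sigma).$$

As in [BH], an embedding $j\colon U\to V$ acts by the profunctor

$$S(j)(X,Z)=B_V(Z,jX),\qquad X\in S(U),\ Z\in S(V).$$

Isotopies act by composition with traced braids, and the compositor $S(j)\circ S(i)\to S(ji)$ is given by stacking. The disk algebra $\mathcal I$ is by definition $S|_{\mathrm{Disk}}$.

For a cocomplete linear category $\mathcal X$, precomposition with $S(j)$ is the functor $j^\star\colon\operatorname{Fun}(S(V),\mathcal X)\to\operatorname{Fun}(S(U),\mathcal X)$ given by

$$(j^\star G)(X)=\int^{Z\in S(V)}B_V(Z,jX)\otimes G(Z). \tag{2}$$

### Factorization homology

The slice $\mathrm{Disk}_{/\Sigma}$ is the following (2,1)-category.

- An object is an embedding $\iota\colon d\to\Sigma$ with $d\in\mathrm{Disk}$.
- A morphism $\Phi=(\rho,\varphi)\colon\iota\to\kappa$ is an embedding $\rho$ together with an isotopy $\varphi\colon\iota\Rightarrow\kappa\rho$. We call it an *inclusion* if $\varphi$ is constant.
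- A 2-morphism $(\rho,\varphi)\Rightarrow(\rho',\varphi')$ is an isotopy $h\colon\rho\Rightarrow\rho'$ with $(\kappa h)\circ\varphi=\varphi'$.

Factorization homology $\int_\Sigma\mathcal I$ is the 2-colimit of the $S(d)$ over $\mathrm{Disk}_{/\Sigma}$.

For a contravariant 2-functor $E$ from $\mathrm{Disk}$ to categories, we write $\lim E(d)$ for its 2-limit over this slice. An object is a family $F_\iota\in E(d)$ with isomorphisms $\alpha_\Phi\colon F_\iota\to E(\rho)F_\kappa$, compatible with identities, composition and 2-morphisms. A morphism is a family of morphisms commuting with the $\alpha_\Phi$. For $E=\operatorname{Fun}(S(-),\mathcal X)$, these are the cocones and modifications of [BH].

**Theorem 1.** *The assignment $S$ is a symmetric monoidal 2-functor $\mathrm{Surf}\to\mathrm{Bimod}$. For every surface $\Sigma$ and every cocomplete linear category $\mathcal X$, the canonical functor*

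$$\operatorname{Fun}(S(\Sigma),\mathcal X)\longrightarrow\lim\operatorname{Fun}(S(d),\mathcal X) \tag{3}$$

*is an equivalence. Consequently $\int_-\mathcal I\simeq S$ in $\mathrm{Bimod}$, and $\int_-\widehat{\mathcal I}\simeq\widehat S$ in $\mathrm{Pr}$, as symmetric monoidal 2-functors.*

## 3. A strict van Kampen theorem

Fix $\Sigma$. In this section and the next, $\mathcal X$ is any linear category.

We call an object $\iota\colon d\to\Sigma$ of the slice a *multidisk*. We usually name it by its image $U$, and identify $B(d)$ with $B(U)$. A labeling *lies in* $U$ if it is contained in $\mathring U$. A graph *lies over* $U$ if it is contained in $\mathring U\times[0,1]$. We use the following obvious fact repeatedly.

> $(*)$ A finite subset of an open set $W\subset\mathring\Sigma$ lies in a multidisk contained in $W$.

**Proposition 2.** *Let $F_U\colon B(U)\to\mathcal X$ be functors, one for each multidisk, with $F_V|_U=F_U$ whenever $U\subset V$. Then there is a unique $F\colon B(\Sigma)\to\mathcal X$ with $F|_U=F_U$ for all $U$. Likewise, natural transformations $\eta_U\colon F|_U\to G|_U$ with $\eta_V|_U=\eta_U$ come from a unique $\eta\colon F\to G$.*

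Call a graph *small* if it lies over a multidisk. A *slicing* of a graph $T$ is a subdivision $0=t_0<\dots<t_n=1$ such that:

- each level $\Sigma\times\{t_i\}$ is transverse to the edges and contains no inner vertex;
- each slab $T^i=T\cap(\Sigma\times[t_{i-1},t_i])$ lies over some multidisk $U_i$.

After rescaling heights, $T=T^n\circ\dots\circ T^1$. Levels and slabs may be empty. Slicings have two elementary properties.

**(S1)** *In a smooth family of graphs, a slicing of one member is a slicing of all nearby members, with the same $U_i$.* Indeed, graphs are compact, so both conditions are open.

**(S2)** *If $T$ meets every level in a finite set, then $T$ has a slicing. The $U_i$ can be taken in any open $W$ with $T\subset W\times[0,1]$.* Indeed, by $(*)$ the level set at height $t$ lies in a multidisk in $W$. By compactness, $T$ lies over this multidisk at all heights near $t$. These ranges of heights cover $[0,1]$. Choose a subdivision finer than a Lebesgue number of the cover, avoiding critical values (Sard's theorem) and heights of inner vertices.

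To make levels finite we perturb the height. Embed $\Sigma\times[0,1]$ in some $\mathbb R^N$, and let $P$ be the space of real polynomials on $\mathbb R^N$ of degree at most $3$. For $p\in P$ put

$$h_p(x,t)=t+t^2(1-t)^2\,p(x,t),\qquad g_p(x,t)=(x,h_p(x,t)).$$

For small $p$, the map $g_p$ is a diffeomorphism of $\Sigma\times[0,1]$. It preserves the projection to $\Sigma$, and it is the identity to first order at the top and bottom. So $r\mapsto g_{rp}T$ is an isotopy from $T$ to $g_pT$.

**Lemma 3.** *Let $T_s$, $s\in[0,1]$, be an isotopy. For almost every small $p$, every $g_pT_s$ meets every level in a finite set.*

*Proof.* Parametrize an edge of $T_s$ by an immersion $u\mapsto e_s(u)$, and put

$$J(p,s,u)=(\partial_u,\partial_u^2,\partial_u^3)\,h_p(e_s(u))\in\mathbb R^3 .$$

If $e_s(u)$ is on the top or bottom, the first coordinate is non-zero by transversality. Otherwise the affine map $p\mapsto J(p,s,u)$ is onto. To see this, take an affine function $\ell$ that vanishes at $e_s(u)$ and has non-zero derivative along the edge there. Then $\ell,\ell^2,\ell^3$ give a triangular matrix with non-zero diagonal.

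Hence $J^{-1}(0)$ has dimension $\dim P+2-3$, and its projection to $P$ has measure zero. For $p$ outside this projection, $h_p\circ e_s$ takes each value finitely often, since all its derivatives would vanish at an accumulation point of a level set. There are finitely many edges. ∎

*Proof of Proposition 2.*

**Step 1: objects and small graphs.** Put $F(X)=F_U(X)$ for any $U$ in which $X$ lies. This is independent of $U$ by $(*)$.

For a graph $T$ over $U$, put $F(T)=F_U(T)$. Suppose $T$ also lies over $V$. Apply Lemma 3 to the constant isotopy, and then (S2). This shows that $T$ is isotopic, over $\mathring U\cap\mathring V$, to a composite of graphs over multidisks $D\subset U\cap V$. On each of these, $F_U=F_D=F_V$. So $F_U(T)=F_V(T)$.

**Step 2: sliceable graphs.** If $T$ has a slicing, put

$$F(T)=F(T^n)\cdots F(T^1).$$

Subdividing a slab does not change this product, because $F_{U_i}$ is a functor. The union of two slicings is a slicing. So $F(T)$ does not depend on the slicing.

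**Step 3: isotopy invariance.** First let $T_s$ be an isotopy through sliceable graphs. Fix $r$ and a slicing of $T_r$. By (S1), it is a slicing of $T_s$ for all $s$ in an interval around $r$.

As the parameter runs from $r$ to $s$, the level set at height $t_i$ traces out a braid $b_i$. The braids $b_0$ and $b_n$ are identities, and each other $b_i$ lies over both $U_i$ and $U_{i+1}$. Apply (1) in $B(U_i)$, and then apply $F_{U_i}$:

$$F(T^i_s)=F(b_i)\,F(T^i_r)\,F(b_{i-1})^{-1}.$$

The product over $i$ telescopes to $F(T_s)=F(T_r)$. So $F(T_s)$ is locally constant in $s$, hence constant.

Now let $T_s$ be any isotopy between sliceable graphs. Take $p$ as in Lemma 3. By (S1), we can take it so small that $g_{rp}T_0$ and $g_{rp}T_1$ are sliceable for $0\le r\le1$. By (S2), every $g_pT_s$ is sliceable. The three isotopies

$$T_0\rightsquigarrow g_pT_0\rightsquigarrow g_pT_1\rightsquigarrow T_1$$

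thus pass only through sliceable graphs, and $F(T_0)=F(T_1)$. Every graph is isotopic to a sliceable one, so $F$ is now defined on all isotopy classes. Extend it linearly.

**Step 4: skein relations.** Let $\sum_k\lambda_kT_k$ be a skein relation in a cube $C$, with coordinates $C=[-1,1]^3$. After isotopy, we may assume that near $\partial C$ all $T_k$ coincide with a planar star of straight edges centred at $0$. Let $R$ be the graph obtained by replacing $T_k\cap C$ with this star, its vertex coloured arbitrarily. For $0<\varepsilon\le1$, the graph

$$T_k^\varepsilon=(R\smallsetminus\varepsilon C)\ \cup\ \varepsilon\,(T_k\cap C)$$

is isotopic to $T_k$, and $\sum_k\lambda_kT_k^\varepsilon$ is a skein relation in $\varepsilon C$.

Applying a suitable $g_p$ to the graphs and the cube, we may assume that $R$ has a slicing. The centre of the star lies in some $\mathring U_i\times(t_{i-1},t_i)$, and so does $\varepsilon C$ for small $\varepsilon$. The slicing of $R$ is then a slicing of every $T_k^\varepsilon$. Only the $i$-th slab depends on $k$, and these slabs satisfy a skein relation in $B(U_i)$. Hence $\sum_k\lambda_kF(T_k)=0$.

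**Conclusion.** Identity graphs are small and slicings can be stacked, so $F$ is a functor. It restricts to $F_U$ by construction. It is unique because small graphs generate $B(\Sigma)$.

Given the $\eta_U$, the component $\eta_X=(\eta_U)_X$ is independent of $U$ by $(*)$. It is natural with respect to small graphs, hence with respect to all morphisms. ∎

## 4. From strict to coherent gluing

**Proposition 4.** *The canonical functor $\operatorname{Fun}(B(\Sigma),\mathcal X)\to\lim\operatorname{Fun}(B(d),\mathcal X)$ is an equivalence.*

*Proof.* Let $L$ be this 2-limit. Let $L_0$ be the 2-limit over the subcategory of all multidisks and their inclusions. This subcategory is a preorder: there is exactly one inclusion $U\to V$ if $U\subset V$, and none otherwise. Consider

$$\operatorname{Fun}(B(\Sigma),\mathcal X)\longrightarrow L\longrightarrow L_0 .$$

It suffices to show that the composite is an equivalence and that the second functor is fully faithful.

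**The composite is an equivalence.** It is fully faithful by the second part of Proposition 2.

Let $(F_U,\alpha_{UV})$ be an object of $L_0$, and let $X$ be a labeling. By $(*)$, the multidisks in which $X$ lies form a non-empty, downward directed preorder. On it, $U\mapsto F_U(X)$ is a diagram of isomorphisms. So there are an object $F(X)$ and isomorphisms $\theta_{U,X}\colon F(X)\to F_U(X)$ with $\alpha_{UV}\theta_{U,X}=\theta_{V,X}$. (Take any one object of the diagram, and compare it with the others through common lower bounds.)

For $T\colon X\to Y$ in $B(U)$, put

$$F'_U(X)=F(X),\qquad F'_U(T)=\theta_{U,Y}^{-1}\,F_U(T)\,\theta_{U,X}.$$

Naturality of $\alpha_{UV}$ gives $F'_V|_U=F'_U$. Moreover $\theta$ is an isomorphism $(F'_U,\mathrm{id})\cong(F_U,\alpha_{UV})$ in $L_0$. By Proposition 2, the $F'_U$ come from a functor on $B(\Sigma)$.

**The functor $L\to L_0$ is fully faithful.** Let $(F,\alpha)$ and $(G,\beta)$ be objects of $L$. For $\Phi=(\rho,\varphi)\colon\iota\to\kappa$ and $\eta\colon F_\kappa\to G_\kappa$, put

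$$\Phi^*\eta=\beta_\Phi^{-1}\circ(\eta\rho)\circ\alpha_\Phi\ \colon\ F_\iota\to G_\iota .$$

The axioms for $\alpha$ and $\beta$ give $(\Psi\Phi)^*=\Phi^*\Psi^*$. Together with naturality of $\eta$, they also show that 2-isomorphic morphisms act equally.

A morphism in $L$ is a family $(m_\iota)$ with $\Phi^*m_\kappa=m_\iota$ for all $\Phi$. In $L_0$ this equation is required only for inclusions. We show that it then holds for all $\Phi$.

Let $\nu\colon d\to d$ be the map $x\mapsto x/2$ on each disk. Cutting an isotopy into short pieces writes any morphism as a composite of an inclusion and morphisms

$$\Phi=(\mathrm{id},\varphi)\colon\varphi_0\to\varphi_1\quad\text{with}\quad\varphi_s\nu(d)\subset\varphi_1(d)\ \text{ for all } s.$$

For such a $\Phi$, let $N\colon\varphi_0\nu\to\varphi_0$ and $N'\colon\varphi_0\nu\to\varphi_1$ be the inclusions. The isotopy $s\mapsto\varphi_1^{-1}\varphi_s\nu$ is a 2-isomorphism $N'\cong\Phi N$. Therefore

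$$N^*\Phi^*m_{\varphi_1}=N'^*m_{\varphi_1}=m_{\varphi_0\nu}=N^*m_{\varphi_0}.$$

Since $\nu$ is isotopic to the identity, $B(\nu)$ is an equivalence, so $N^*$ is injective. Hence $\Phi^*m_{\varphi_1}=m_{\varphi_0}$. ∎

## 5. Admissibility is a local condition

From now on $\mathcal X$ is cocomplete, and $U,V$ denote arbitrary surfaces. The left Kan extension of $G\colon S(U)\to\mathcal X$ to $B(U)$ is

$$(\operatorname{Lan}G)(X)=\int^{Y\in S(U)}B_U(Y,X)\otimes G(Y).$$

Call $F\colon B(U)\to\mathcal X$ *firm* if the counit $\operatorname{Lan}(F|_S)\to F$ is invertible. Since $S(U)\subset B(U)$ is full, the unit $G\to(\operatorname{Lan}G)|_S$ is invertible by the Yoneda lemma [K, Chapter 4]. So the firm functors are those isomorphic to some $\operatorname{Lan}G$, and restriction is an equivalence

$$\operatorname{Fun}^{\mathrm{firm}}(B(U),\mathcal X)\ \xrightarrow{\ \sim\ }\ \operatorname{Fun}(S(U),\mathcal X). \tag{4}$$

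The next lemma is needed even to state the theorem, since it says that the compositors of $S$ are invertible.

**Lemma 5.** *Let $U\subset V$ be an embedding of surfaces, let $Z\in S(V)$, and let $X\in B(U)$. Then stacking is an isomorphism*

$$\mu\colon\int^{Y\in S(U)}B_U(Y,X)\otimes B_V(Z,Y)\longrightarrow B_V(Z,X).$$

*Proof.* Let $T\colon Z\to X$ be a graph over $V$. A *finger* is a thin embedded band with one end along an edge of $T$ and the other end on $\mathring U\times\{1\}$. It leaves the edge in the direction of the framing, meets the top transversally, and is otherwise disjoint from $T$ and from the boundary. A *finger system* $\gamma$ is a finite set of disjoint fingers, at least one of which ends in each component of $U$.

Finger systems exist, and can be chosen to avoid finitely many given arcs and a given interior cube. Indeed, each component of $V\times[0,1]$ contains an edge starting at $Z$, and removing a graph, arcs and a cube does not disconnect it.

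Pull $T$ through the top along the fingers: replace the end of each band on $T$ by its two long sides, framed by the band. This gives a graph $T_\gamma\colon Z\to X_\gamma$. The labeling $X_\gamma$ consists of $X$ and two points for each finger, so it is admissible in $U$. Let $c_\gamma\colon X_\gamma\to X$ be the graph over $U$ that caps off each new pair. Then $c_\gamma\circ T_\gamma=T$. Define

$$\sigma(T)=c_\gamma\otimes T_\gamma .$$

Two operations leave this element of the coend unchanged.

- *Isotoping $T$ and $\gamma$ together, for instance thinning the fingers.* By (1), this replaces $c_\gamma\otimes T_\gamma$ by $c_\gamma b^{-1}\otimes bT_\gamma$ for a braid $b$ in $S(U)$.
- *Enlarging $\gamma$ to $\gamma'$.* Capping off the extra fingers is a morphism $c\colon X_{\gamma'}\to X_\gamma$ of $S(U)$. So $c_{\gamma'}\otimes T_{\gamma'}=c_\gamma c\otimes T_{\gamma'}=c_\gamma\otimes cT_{\gamma'}=c_\gamma\otimes T_\gamma$.

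After thinning, any two systems are disjoint from a common third. Hence $\sigma(T)$ is independent of $\gamma$. It is invariant under isotopy of $T$, because an isotopy carries a finger system along for a short time. It respects skein relations, because the fingers can avoid the cube. So $\sigma$ is a linear map on $B_V(Z,X)$, and $\mu\sigma=\mathrm{id}$.

Finally, take graphs $T\colon Z\to Y$ over $V$ and $H\colon Y\to X$ over $U$, with $Y\in S(U)$. Since $Y$ is admissible, $H$ has a finger system $\gamma$ inside $U\times[0,1]$. It is also a finger system for $HT$, and $H_\gamma$ is a morphism of $S(U)$. So

$$\sigma(HT)=c_\gamma\otimes H_\gamma T=c_\gamma H_\gamma\otimes T=H\otimes T .$$

Thus $\sigma\mu=\mathrm{id}$. ∎

**Lemma 6.**

1. *The restriction of a firm functor along an embedding is firm.*
2. *A functor $F\colon B(\Sigma)\to\mathcal X$ is firm if its restriction to every multidisk is firm.*

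*Proof.* (1) Let $U\subset V$ and $G\colon S(V)\to\mathcal X$. Exchanging coends and applying Lemma 5 gives

$$\int^{Y\in S(U)}B_U(Y,X)\otimes(\operatorname{Lan}G)(Y)\ \cong\ \int^{Z\in S(V)}B_V(Z,X)\otimes G(Z)=(\operatorname{Lan}G)(X).$$

This isomorphism is induced by stacking, so it is the counit of $(\operatorname{Lan}G)|_U$.

(2) The counit $\epsilon\colon\operatorname{Lan}(F|_S)\to F$ is invertible on $S(\Sigma)$. Given a labeling $X$, choose a multidisk $U$ in which $X$ lies and which meets every component of $\Sigma$. A labeling admissible in $U$ is then admissible in $\Sigma$, so $\epsilon|_U$ is invertible on $S(U)$. The source of $\epsilon|_U$ is firm by part (1), and its target is firm by hypothesis. By (4), $\epsilon|_U$ is invertible. In particular, $\epsilon_X$ is invertible. ∎

*Proof of Theorem 1.*

**The 2-functor.** The compositors of $S$ are invertible by Lemma 5. They are coherent because stacking is associative and unital, and they commute with isotopies by (1). The identification $B(U\sqcup V)=B(U)\otimes B(V)$ restricts to $S(U\sqcup V)=S(U)\otimes S(V)$, and it gives $S(i\sqcup j)=S(i)\otimes S(j)$. So $S$ is a symmetric monoidal 2-functor.

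**The equivalence (3).** The equivalence (4) is 2-natural in the surface. Indeed, let $j\colon U\to V$ be an embedding, and let $F$ be firm on $B(V)$. Then $Fj$ is firm, and by (2) the counit of $F$ is an isomorphism $j^\star(F|_S)\cong(Fj)|_S$. These isomorphisms are compatible with compositors and with isotopies, because both are given by stacking and $F$ preserves stacking.

By Lemma 6, the equivalence of Proposition 4 restricts to an equivalence between firm functors and families of firm functors. So (3) is isomorphic to the composite of equivalences

$$\operatorname{Fun}(S(\Sigma),\mathcal X)\simeq\operatorname{Fun}^{\mathrm{firm}}(B(\Sigma),\mathcal X)\simeq\lim\operatorname{Fun}^{\mathrm{firm}}(B(d),\mathcal X)\simeq\lim\operatorname{Fun}(S(d),\mathcal X).$$

**Factorization homology.** Take $\mathcal X=\widehat{\mathcal C}$ in (3), and keep only the invertible morphisms. This says that the canonical cocone exhibits $S(\Sigma)$ as the 2-colimit $\int_\Sigma\mathcal I$ in $\mathrm{Bimod}$. Taking $\mathcal X$ to be any presentable linear category gives the same statement for $\widehat S(\Sigma)$ in $\mathrm{Pr}$.

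These cocones come from the 2-functor $S$, so the equivalence $\int_-\mathcal I\to S$ is 2-natural in $\Sigma$. The monoidal structure of $\int_-\mathcal I$ is induced on colimits by disjoint union of multidisks. The two resulting maps

$$\int_\Sigma\mathcal I\otimes\int_{\Sigma'}\mathcal I\longrightarrow S(\Sigma\sqcup\Sigma')$$

are induced by the same cocone $S(\iota)\otimes S(\iota')=S(\iota\sqcup\iota')$, so they are canonically isomorphic. The unit, associativity and symmetry conditions can be checked on cocones, where they are those of $S$. Hence the equivalence is symmetric monoidal. ∎

## 6. Comparison with the earlier proofs

The table lists the steps of the proof in [BH, §§3.2–3.3] and what replaces each of them.

| In [BH] | Here |
|---|---|
| Keeping all levels non-empty, for graphs and throughout isotopies | Not needed |
| Reducing isotopies to local moves by the Edwards–Kirby theorem | One telescoping product |
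| Invariance under three refinement moves, with coherence isomorphisms | The equality $F_U(T)=F_V(T)$, and the union of two subdivisions |
| Constructing a modification, and computing the glued functor on traces of isotopies | Cancelling $N^*$ in Proposition 4 |
| Separate proofs of fullness and faithfulness | Small graphs generate |

The added steps are the strictification in Proposition 4 and Lemma 6, and both are formal. Lemma 3 proves a genericity statement that [BH] also uses. Lemma 5 replaces their separate proof that $S$ is a 2-functor.

Sections 3 and 4 never use that the graphs in a skein relation meet the boundary of the cube. Dropping this requirement and taking $\mathcal I=\mathcal A$ turns $B$ into the ordinary skein category. Proposition 4 is then Cooke's theorem in linear categories, proved without excision.
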